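\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\Sing}{Sing}
\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{dfn}[tw]{Definition}
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}
\newtheorem{ex}[tw]{Example}
\newtheorem{notation}[tw]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Equisingular projective hypersurfaces]{Equisingular projective hypersurfaces\\ are of torus type or have only double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the analogues of cuspidal plane curves in dimension at least two. We prove that such a hypersurface has an irreducible singular locus and, unless it is a surface with only double points, an equation $g^a=f^b$. Among singular surfaces the only rational example is the tangent surface of the twisted cubic.
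\end{abstract}

\maketitle

\section{Main result}

The ground field is $\C$.

\smallskip
A plane curve is a topological manifold exactly when its singular points are cusps. Two basic problems about such curves are to bound the number of cusps and to find all possible equations. Tono \cite{Tono} bounded the number of cusps in terms of the genus. For rational curves Koras and Palka \cite{KP} obtained the sharp bound four and showed that only one curve attains it. The classification of rational cuspidal curves by Palka and Pe{\l}ka \cite{PP1,PP2} assumes the Negativity Conjecture.

We consider both problems in higher dimension. By a theorem of Mumford \cite{Mum}, a surface in $\P^3$ is a topological manifold if and only if its normalization is smooth and bijective. L\^e conjectured that such a surface is locally an equisingular family of cusps; see Portilla Cuadrado \cite{PC} for a recent reduction of this local problem. Our subject is the global one: which projective hypersurfaces look like this at every singular point?

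We call a hypersurface $Y\subseteq\P^n$ \emph{equisingular} if near each singular point there are analytic coordinates $(x,y,z)$, $z=(z_1,\ldots,z_{n-2})$, such that $\Sing Y=\{x=y=0\}$ and the plane curves $Y\cap\{z=\mathrm{const}\}$ are reduced and have the same Milnor number at $x=y=0$. For $n\geq 3$ and $Y$ irreducible this holds if and only if the normalization is smooth and bijective and the set $\Sing Y$ is smooth (Lemma \ref{lem:equiv}). We make no assumption on the degree, on the topology of $Y$ or on the types of the plane curve singularities.

\begin{tw}\label{thm:main}
Let $Y\subseteq \P^n$, $n\geq 3$, be an irreducible equisingular hypersurface of degree $d$ which is not smooth.
\begin{enumerate}[(a)]
\item $\Sing Y$ is irreducible. There are coprime integers $2\leq a<b$ such that at each singular point $Y$ has the local analytic equation $y^a=x^b$.
\item If $n\geq 4$ or $a\geq 3$ then $Y$ is \emph{of torus type}, that is, $d=abe$ for some integer $e$ and
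\begin{equation}
Y=\{g^a=f^b\}
\end{equation}
for some forms $f$, $g$ of degrees $ae$, $be$ whose zero sets meet transversally.
\item If $n=3$ then $ab\cdot\deg\Sing Y\geq d^2$, with equality exactly for surfaces of torus type.
\end{enumerate}
\end{tw}

All values of $n$, $a$, $b$, $e$ occur. The exception in (b) is necessary, because surfaces with $(a,b)=(2,3)$ which are not of torus type exist in degree $4$ and in every even degree $d\geq 8$ (Example \ref{ex:disc}).

Rational cuspidal curves form many infinite series. Their two-dimensional counterpart is a single surface.

\begin{tw}\label{thm:rational}
Let $Y\subseteq\P^3$ be a singular surface which is a topological manifold and whose singular locus is smooth. If its normalization has geometric genus zero, in particular if $Y$ is rational, then $Y$ is the quartic swept out by the tangent lines of a twisted cubic.
\end{tw}

The closest earlier result known to us is due to Fulton and Hansen \cite{FH}. Their connectedness theorem implies that the double curve of an irreducible surface with ordinary singularities contains pinch points. Theorem \ref{thm:main} addresses the same question for an arbitrary transversal singularity. Degenerations of ordinary transversal singularities were studied by Kazarian, Kerner and N\'emethi \cite{KKN}, and injective morphisms to projective spaces by G\"orlach \cite{Gor}. Plane curves $g^a=f^b$ go back to Zariski's sextic and to Oka \cite{Oka}.

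We should say what is not proved here. Surfaces with $a=2$ are not fully classified: we do not know whether each of them is of torus type or is the branch surface of a triple cover. In Theorem \ref{thm:rational} the smoothness of $\Sing Y$ is an assumption; L\^e's conjecture would make it automatic. Our arguments need $n\geq 3$ and say nothing about the Negativity Conjecture.

\smallskip
Let us outline the proof. Let $\Gamma$ be the preimage of $\Sing Y$ on the normalization. Its normal bundle is ample, so all moduli of the transversal singularity vanish, being sections of negative line bundles. If we write the equation of $Y$ locally as $y^a-x^b$ then the summand $y^a$ is determined up to terms of relative order $ab-a-b$ along $\Gamma$. The task is to show that it comes from a form of degree $d$. The key step, Proposition \ref{prop:extend}, extends it to $Y$, possibly with poles away from $\Gamma$. It uses the Zariski decomposition as in Sakai's version of Reider's method \cite{Sak2}, with the Gauss map supplying the decisive inequality. We then extend the section to the formal neighborhood of $Y$ and algebraize it by a theorem of Hironaka and Matsumura.

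\section{Preliminaries}

Throughout, $Y=\{F=0\}\subseteq\P^n$, $n\geq 3$, is an irreducible singular hypersurface of degree $d$. We denote its normalization by $\nu\colon X\to Y$ and the hyperplane class, as well as its pull-backs, by $H$. Local computations are analytic, and we use GAGA without comment. Besides the Lefschetz hyperplane theorem and Kodaira vanishing we need the following results.

\begin{lem}\label{lem:tools}\
\begin{enumerate}[(a)]
\item \cite{FH} If $W$ is an irreducible projective variety and $\varphi\colon W\to\P^n\times\P^n$ is a morphism with $\dim\varphi(W)>n$ then the preimage of the diagonal is connected.
\item \cite[Theorem 3.3]{HM} Every formal rational function on the completion of $\P^n$ along a connected closed subvariety of positive dimension is a rational function on $\P^n$.
\item \cite[Theorem 5.1]{Sak1} If $P$ is a nef and big $\Q$-divisor on a smooth projective surface then $H^1(\cO(-\lceil P\rceil))=0$.
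\item \cite{FP} An irreducible surface in $\P^3$ whose Gauss map is not generically finite is a cone or the tangent surface of a non-planar curve. For all other surfaces the Hessian of the equation does not vanish identically on the surface.
\end{enumerate}
\end{lem}

A tangent surface has an edge of transversal type $y^2=x^3$ along a general point of its curve.

We also use the standard fact that a family of reduced plane curve germs with constant Milnor number has a simultaneous Puiseux parameterization, see \cite{Tei} and \cite[\S II.2]{GLS}. Thus if $Y$ is equisingular then, after a general linear change of $x$ and $y$, each local analytic branch of $Y$ is the image of an injective map
\begin{equation}\label{eq:puiseux}
(t,z)\mapsto \Bigl(t^a,\ \sum_{j\geq a}c_j(z)t^j,\ z\Bigr),
\end{equation}
whose characteristic exponents do not depend on $z$.

\begin{lem}\label{lem:equiv}
$Y$ is equisingular if and only if $X$ and the reduced variety $\Sing Y$ are smooth and $\nu$ is bijective.
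\end{lem}

\begin{proof}
Assume that $Y$ is equisingular. By \eqref{eq:puiseux}, $X$ is smooth and $\nu$ is locally injective. Hence the diagonal is open and closed in $X\times_{\P^n}X$. Since $2n-2>n$, the latter is connected by Lemma \ref{lem:tools}(a), so $\nu$ is injective.

Conversely, assume that $X$ and $\Sing Y$ are smooth and $\nu$ is bijective. Then $\Sing Y$ is the non-normal locus, so it has pure dimension $n-2$ by Serre's criterion. Its reduced preimage maps onto it isomorphically by Zariski's Main Theorem. Choose coordinates with $\Sing Y=\{x=y=0\}$. Then $z\circ\nu$ is a submersion, so the curves $Y\cap\{z=\mathrm{const}\}$ are reduced and are normalized by its fibers. It follows that $\nu_*\cO_X/\cO_Y$ is finite and flat over the $z$-space. Thus the $\delta$-invariant is constant, and so is the Milnor number $2\delta$.
\end{proof}

\begin{ex}
Let $2\leq a<b$ be coprime and let $f,g$ be general forms of degrees $ae,be$. By Bertini's theorem $\{g^a=f^b\}$ is smooth off the transversal intersection $\{f=g=0\}$. It is therefore equisingular. It is irreducible, being connected and locally irreducible.
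\end{ex}

\begin{ex}[cf.\ \cite{Mir}]\label{ex:disc}
Let $m\geq 1$, $l\geq 0$ and let $c_i$, $i=0,\ldots,3$, be general forms on $\P^3$ of degrees $m+il$. They have no common zero. Let $F$ be the discriminant of
$$c_0u^3+3c_1u^2v+3c_2uv^2+c_3v^3.$$
In the space of nonzero binary cubics the discriminant hypersurface is singular only along the cubes, where it is locally a product of an ordinary cusp and $\C^2$. By Bertini's theorem $Y$ is equisingular with $(a,b)=(2,3)$. We have $d=4m+6l$ and $\deg\Sing Y=3(m+l)(m+2l)$, so $6\deg \Sing Y-d^2=2m(m+3l)>0$ and $Y$ is not of torus type. For $(m,l)=(1,0)$ we get the tangent surface of the twisted cubic, whose normalization is $\P^1\times\P^1$.
\end{ex}

\section{Restrictions on the singular locus}

From now on $Y$ is equisingular. Let $\Gamma$ be a component of $\Sing Y$. We identify it with its reduced preimage on $X$ and put $L=\cO_X(\Gamma)|_\Gamma$. Let $a\geq 2$ be the multiplicity of $Y$ along $\Gamma$, and let $b$ be the first characteristic exponent in \eqref{eq:puiseux}. Thus $b>a$ and $a\nmid b$. Let $S$ be the semigroup of all numbers $ia+jb$ with $i,j\geq 0$.

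\begin{dfn}
A \emph{chart of level $r>b$} at a point of $\Gamma$ consists of local coordinates $(x,y,z)$ on $\P^n$ and $(t,z)$ on $X$ such that $\nu$ is given by
\begin{equation}\label{eq:chart}
x=t^a,\qquad y=t^b+c(z)t^r+O(t^{r+1}).
\end{equation}
\end{dfn}

Charts of level $b+1$ exist: in \eqref{eq:puiseux} subtract from $y$ a polynomial in $x$ with coefficients depending on $z$, and divide by $c_b$.

\begin{lem}\label{lem:ample}
The determinant of the normal bundle of $\Gamma$ in $\P^n$ is $L^{a+b}$. The line bundle $L$ is ample, the divisor $\Gamma$ is nef and $\Sing Y=\Gamma$.
\end{lem}

\begin{proof}
Consider two charts, with $t'=\lambda(z)t+O(t^2)$. Comparing the coefficients of $t^a$ we get $\partial x'/\partial x=\lambda^a$ and $\partial y'/\partial x=0$ on $\Gamma$. Since $a\nmid b$, a function of $x$ and $z$ does not contribute to the coefficient of $t^b$, hence
\begin{equation}\label{eq:dy}
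\partial y'/\partial y=\lambda^b \quad\text{on }\Gamma.
\end{equation}
Thus $dx'\wedge dy'=\lambda^{a+b}dx\wedge dy$ on $\Gamma$, which proves the first assertion. The normal bundle is a quotient of $T_{\P^n}|_\Gamma$, so it is ample. Hence $L$ is ample and $\Gamma$ is nef.

Distinct components of $\Sing Y$ are disjoint. For $n\geq 4$ any two subvarieties of $\P^n$ of codimension two meet. For $n=3$ any two curves on $X$ with positive self-intersection meet by the Hodge index theorem. So there is only one component.
\end{proof}

The next proof combines Lemma \ref{lem:ample} with Zariski's elimination of terms from a Puiseux series \cite{Zar}.

\begin{prop}\label{prop:normalform}
The integers $a,b$ are coprime, and each point of $\Gamma$ has a chart in which $\nu$ is given by $x=t^a$, $y=t^b$.
\end{prop}

\begin{proof}
We first show by induction that charts of every level exist at all points of $\Gamma$. Assume that this holds for level $r$.

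Consider the case $a+r=ia+jb\in S$. If $i\geq 1$ we replace $y$ by $y-cx^{i-1}y^j$. If $i=0$ we replace $x$ by $x+\frac ab cy^{j-1}$ and $t$ by its $a$-th root $t(1+\frac cb t^{r-b}+\cdots)$. In both cases the new chart has level $r+1$.

Consider the case $a+r\notin S$. Take two charts of level $r$ and write $x'=\varphi(x,y,z)$, $y'=\psi(x,y,z)$, $t'=\lambda t+O(t^2)$. Put $\varphi_0=\varphi(t^a,t^b,z)$ and $\psi_0=\psi(t^a,t^b,z)$. By \eqref{eq:chart} and \eqref{eq:dy},
$$\varphi_0=(t')^a+O(t^r),\qquad \psi_0=(t')^b+(\lambda^rc'-\lambda^bc)t^r+O(t^{r+1}).$$
With $\partial=t\,\partial/\partial t$ we obtain
$$a\varphi_0\,\partial\psi_0-b\psi_0\,\partial\varphi_0=a(r-b)\lambda^a(\lambda^rc'-\lambda^bc)\,t^{a+r}+O(t^{a+r+1}).$$
All exponents of $t$ on the left belong to $S$, so $c=\lambda^{r-b}c'$. Hence the expressions $c\,t^{r-b}$ glue to a section of $L^{-(r-b)}$. Since $L$ is ample and $\dim\Gamma>0$, we get $c=0$. This completes the induction.

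A chart of large level shows that $b$ is the only characteristic exponent, so $\gcd(a,b)=1$. Then $S$ contains all integers not smaller than $\mu:=(a-1)(b-1)$. By Nakayama's lemma, monomials in $x,y$ of orders $\mu,\ldots,\mu+a-1$ generate $t^\mu\cO_X$ over $\C\{x,z\}$, hence
\begin{equation}\label{eq:conductor}
t^\mu\cO_X\subseteq\cO_Y.
\end{equation}
In a chart of level at least $\mu+a$ we can therefore write $y-t^b=\nu^*(x\varphi)$ for some function $\varphi$. We replace $y$ by $y-x\varphi$.
\end{proof}

\begin{notation}
Put $w=ab-a-b\geq 1$ and define the following divisor classes on $X$:
$$N=dH-ab\,\Gamma,\qquad G=(d-1)H-(a-1)b\,\Gamma,\qquad M=G+H=b\,\Gamma+N.$$
\end{notation}

\begin{cor}\label{cor:basic}\
\begin{enumerate}[(a)]
\item The Gauss map is a morphism on $X$ given by a subsystem of $|G|$. In particular, $G$ is nef and $M$ is ample.
\item $K_X=(d-4)H-\mu\Gamma$.
\item $\nu_*\cO_X/\cO_Y$ has a filtration with quotients $L^{-j}$, where $j>0$, $j\notin S$.
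\item $H^1(Y,\mathcal B^{-1})=0$ for every line bundle $\mathcal B$ on $Y$ with $\nu^*\mathcal B$ ample.
\end{enumerate}
\end{cor}

\begin{proof}
The Jacobian ideal $(x^{b-1},y^{a-1})$ pulls back to $(t^{(a-1)b})$, which gives (a). The generator $y^{1-a}dx\wedge dz_1\wedge\cdots\wedge dz_{n-2}$ of $\omega_Y$ has a pole of order $\mu$ along $\Gamma$, which gives (b). For (c) use the filtration by the order of vanishing along $\Gamma$. By (c) the sheaf $(\nu_*\cO_X/\cO_Y)\otimes\mathcal B^{-1}$ has no sections, so $H^1(Y,\mathcal B^{-1})$ embeds in $H^1(X,\nu^*\mathcal B^{-1})=0$.
\end{proof}

\section{Admissible sections}

\begin{dfn}
A germ $\tau$ of a section of $\cO_{\P^n}(d)$ at a point of $\Gamma$ is \emph{admissible} if
$$\tau=y^as\quad\text{and}\quad F=(y^a-x^b)s$$
for some local coordinates $(x,y,z)$ and some local generator $s$ of $\cO_{\P^n}(d)$.
\end{dfn}

Multiplying $x$ and $y$ by roots of a unit multiplies $y^a$ and $x^b$ by this unit. Hence admissible germs exist by Proposition \ref{prop:normalform}, and each of them can be written using any prescribed $s$. Given $x,y$ as in the definition we put $\Phi=y^a-x^b$, and we denote by $t$ the local equation of $\Gamma$ on $X$ for which $x=t^a$ and $y=t^b$. We give $x,y,z$ the weights $a,b,0$. A function of weight $j<ab$ pulls back to a function of order exactly $j$ along $\Gamma$, because monomials in $x,y$ of weight less than $ab$ have distinct weights.

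\begin{lem}\label{lem:ambiguity}
Let $\tau=y^as$ be an admissible germ and let $i\geq 1$.
\begin{enumerate}[(a)]
\item If $\tau'$ is admissible then $\nu^*\tau'/\nu^*\tau=1+t^w u\cdot\nu^*h$ for some unit $u$ on $X$ and some function $h$ on $\P^n$.
\item If moreover $\tau'\equiv\tau \bmod\Phi^i$ then $\tau'$ can be written using $s$ and coordinates $x'\equiv x$, $y'\equiv y \bmod \Phi^i$. For some function $h$ we have
\begin{equation}\label{eq:difference}
\tau'\equiv\tau+h\,\Phi^ix^{b-1}y^{a-1}s \mod \Phi^{i+1}.
\end{equation}
\item For every $h$ there is an admissible $\tau'$ satisfying \eqref{eq:difference}.
\item For every $j\in S$ and every $c(z)$ there is an admissible $\tau'$ with $\nu^*\tau'/\nu^*\tau=1+c\,t^{w+j}+O(t^{w+j+1})$.
\end{enumerate}
\end{lem}

\begin{proof}
(a), (b) Write $\tau'=(y')^as$, where $(y')^a-(x')^b=y^a-x^b$. The functions $x',y'$ have orders $a,b$ on $X$, so their weighted initial forms are $\alpha(z)x$ and $\beta(z)y$. The equation gives $\alpha^b=\beta^a=1$, so we may assume that $\alpha=\beta=1$. Then
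$$(y'-y)u_2=(x'-x)u_1,\quad\text{where}\quad u_1=\sum_{j=0}^{b-1}x^{j}(x')^{b-1-j},\quad u_2=\sum_{j=0}^{a-1}y^{j}(y')^{a-1-j}.$$
The initial forms of $u_1$ and $u_2$ are $bx^{b-1}$ and $ay^{a-1}$, so $u_1$ and $u_2$ are coprime. Hence for some function $h_0$
$$x'-x=h_0u_2,\qquad y'-y=h_0u_1,\qquad \tau'-\tau=h_0u_1u_2s.$$
Up to a unit $\nu^*(u_1u_2)=t^{ab+w}$, which gives (a). The germ $\Phi$ is irreducible and does not divide $u_1u_2$. So under the assumption of (b), $\Phi^i$ divides $h_0$, and then $u_1u_2\equiv ab\,x^{b-1}y^{a-1}\bmod\Phi$.

(c), (d) The vector field $V=\frac1b y^{a-1}\partial_x+\frac1a x^{b-1}\partial_y$ vanishes on $\Gamma$ and raises weights by $w$. It satisfies $V(\Phi)=0$ and $V(y^a)=x^{b-1}y^{a-1}$. For any $h_0$ the time-one flow of $h_0V$ is a germ of an automorphism preserving $\Phi$, so it carries $x,y$ to coordinates defining an admissible germ. For (c) take $h_0=h\Phi^i$. For (d) take as $h_0$ the product of $c$ and a monomial of weight $j$.
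\end{proof}

The pull-back of an admissible germ is a local generator of $\cO_X(N)\subseteq\cO_X(dH)$. Lemma \ref{lem:ambiguity}(a) thus gives the following.

\begin{cor}\label{cor:trivial}
Admissible germs define a nowhere vanishing section $\sigma_0$ of $\cO_X(N)|_{w\Gamma}$.
\end{cor}

\begin{lem}\label{lem:lift}
Let $\sigma$ be a section of $\cO_X(N)$ on a neighborhood of $\Gamma$ which extends $\sigma_0$. Then at each point of $\Gamma$ it is the pull-back of an admissible germ.
\end{lem}

\begin{proof}
We show by induction on $j\geq 0$ that at each point of $\Gamma$ there is an admissible $\tau$ such that
$$\sigma/\nu^*\tau=1+c(z)t^{w+j}+O(t^{w+j+1})$$
for some $c$. For $j=0$ this is the assumption. If $j\in S$ then we remove $c$ by Lemma \ref{lem:ambiguity}(d). Let $j\notin S$ and let $\tau,\tau'$ be two germs as above. The function $\nu^*h$ from Lemma \ref{lem:ambiguity}(a) has order at least $j$ along $\Gamma$. Unless it is zero, its order belongs to $S$, so the order exceeds $j$. Hence the expressions $c\,t^{w+j}$ glue to a section of $L^{-w-j}$, and $c=0$.

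Now take $j$ large. By \eqref{eq:conductor} we have $\sigma/\nu^*\tau=\nu^*u$, where $u=1+y^a\varphi$ for some $\varphi$. Put $x'=xu^{1/b}$ and $y'=y(u-\varphi\Phi)^{1/a}$. Then $(y')^a-(x')^b=\Phi$ and $\nu^*((y')^as)=\sigma$.
\end{proof}

\begin{prop}[Algebraization]\label{prop:algebraize}
Assume that $\sigma_0$ extends to a rational section $\sigma$ of $\cO_X(N)$ with divisor $-R$, where $R$ is effective or zero and disjoint from $\Gamma$. Then $Y$ is of torus type.
\end{prop}

\begin{proof}
We view $R$ as a Cartier divisor on $Y$ contained in the smooth locus. Blow up the subscheme $R\subseteq\P^n$. Denote the exceptional Cartier divisor by $E$ and the proper transform of $Y$ by $Y'$; if $R=0$ then $E=0$ and $Y'=Y$. Locally $R$ is cut out by $F$ and one more function $r$, and $Y'$ is cut out by $F/r$. Thus $Y'\cong Y$ is a Cartier divisor, $Y'\sim dH-E$ and $E|_{Y'}=R$. Nothing changes near $\Gamma$. Put $\cL=\cO(dH+E)$. Since $R\sim -N$, on $X$ we have
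\begin{equation}\label{eq:classes}
\nu^*\cL\sim ab\,\Gamma\qquad\text{and}\qquad \nu^*\cO(Y')\sim ab\,\Gamma+2N.
\end{equation}
Call a local section of $\cL$ admissible if its germs at points of $\Gamma$ are admissible. We construct compatible sections $\sigma_i\in H^0(iY',\cL)$, $i\geq 1$, which are locally restrictions of admissible sections. By Lemma \ref{lem:lift} we may take $\sigma_1=\sigma$.

Let $\cJ\subseteq\cO_Y$ be the invertible ideal which is trivial off $\Gamma$ and is generated at points of $\Gamma$ by $x^{b-1}y^{a-1}$, where $y^as$ is an admissible lift of $\sigma_1$. It is well defined by Lemma \ref{lem:ambiguity}(b), and $\nu^*\cJ=\cO_X(-(ab+w)\Gamma)$.

Assume that $\sigma_i$ is given, and choose admissible lifts $\tau_\alpha$ on an open cover. By Lemma \ref{lem:ambiguity}(b) the restrictions of $\tau_\alpha-\tau_\beta$ to $(i+1)Y'$ form a cocycle with values in the line bundle $\cJ\otimes\cL(-iY')$ on $Y$. By \eqref{eq:classes} the inverse of this bundle pulls back to
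$$w\Gamma+i(ab\,\Gamma+2N)=2iM+(w+i(a-2)b)\Gamma,$$
which is ample. By Corollary \ref{cor:basic}(d) the cocycle is, after a refinement, of the form $\varphi_\alpha-\varphi_\beta$. The sections $\tau_\alpha-\varphi_\alpha$ glue to a section $\sigma_{i+1}$ on $(i+1)Y'$. It has local admissible lifts by Lemma \ref{lem:ambiguity}(c). This completes the construction.

The sections $\sigma_i$ define a section $U$ of $\cO(d)$ on the completion of $\P^n$ along $\Gamma$. By Lemma \ref{lem:tools}(b), $U$ is a rational section. It is regular at all points of $\Gamma$, and every hypersurface meets $\Gamma$, so $U$ is a form of degree $d$.

Fix a point of $\Gamma$. By Lemma \ref{lem:ambiguity}(b) the coordinates of the admissible lifts of the $\sigma_i$ can be chosen to converge in the completed local ring. Thus $U=\hat y^as$ and $U-F=\hat x^bs$, where $\hat x,\hat y$ are part of a system of formal coordinates. Every component of the divisor of $U$ meets $\Gamma$, so it has multiplicity $a$. Therefore $U=g^a$ for some form $g$. Similarly $U-F=f^b$, hence $F=g^a-f^b$. As $a$ and $b$ are coprime, $ab$ divides $d$. Common zeros of $f$ and $g$ are singular points of $Y$, so they lie on $\Gamma$, where $df$ and $dg$ are independent.
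\end{proof}

\section{Consequences of the positivity of the Gauss map}

\subsection{Extension of the canonical section}

\begin{prop}\label{prop:extend}
The assumption of Proposition \ref{prop:algebraize} holds in each of the following cases:
\begin{enumerate}[(a)]
\item $N$ is numerically trivial,
\item $n=3$ and $a\geq 3$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $A=w\Gamma-N$.

(a) We have $ab\,\Gamma\equiv dH$, so $A$ is ample and $H^1(X,\cO(N-w\Gamma))=0$. Hence $\sigma_0$ extends to a section of $\cO_X(N)$. A nonzero section of a numerically trivial bundle has no zeros.

(b) Put $\gamma=\Gamma^2>0$ and $\varepsilon=-N^2$. By Corollary \ref{cor:trivial}, $N\cdot\Gamma=0$. By the Hodge index theorem and (a) we may assume that $\varepsilon>0$. Since $M=b\Gamma+N$ is ample and $b>a\geq 3$, we have
\begin{equation}\label{eq:key}
\varepsilon<b^2\gamma\qquad\text{and}\qquad w-b=(a-2)b-a>0.
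\end{equation}
Thus $A^2=w^2\gamma-\varepsilon>0$ and $A\cdot\Gamma>0$, so $A$ is big. Let $A=P+Z$ be its Zariski decomposition, with positive part $P$. The support of $Z$ is negative definite, so it does not contain $\Gamma$.

Put $R=\lfloor Z\rfloor$. Then $-\lceil P\rceil=N+R-w\Gamma$. By Lemma \ref{lem:tools}(c) the product of $\sigma_0$ and the canonical section of $\cO_X(R)$ extends to a nonzero section of $\cO_X(N+R)$. Let $R'$ be its divisor. Then
$$Q:=R'+(Z-R)\equiv w\Gamma-P$$
is an effective $\Q$-divisor. It suffices to prove that $Q=0$ and $Z\cdot\Gamma=0$.

Write $P\equiv p\Gamma-qN+P'$, where $P'$ is orthogonal to $\Gamma$ and $N$. We have $(w-p)\gamma=Z\cdot\Gamma\geq 0$. Since $(P-Z)^2=A^2>0$ and $(P-Z)\cdot P>0$, the class $P-Z$ lies in the positive cone, so $(P-Z)\cdot\Gamma>0$. Hence
\begin{equation}\label{eq:p}
w/2<p\leq w.
\end{equation}
We have $(P')^2\leq 0$, so $pw\gamma-q\varepsilon=P\cdot A=P^2\leq p^2\gamma-q^2\varepsilon$. This reads as
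\begin{equation}\label{eq:hodge}
p(w-p)\gamma\leq q(1-q)\varepsilon.
\end{equation}
In particular, $0\leq q\leq 1$. Finally, the ampleness of $M$ gives
\begin{equation}\label{eq:MQ}
M\cdot Q=b(w-p)\gamma-q\varepsilon\geq 0.
\end{equation}

Suppose that $p<w$. By \eqref{eq:hodge} and \eqref{eq:MQ}, $1-q\geq p/b$. By \eqref{eq:key} and \eqref{eq:p}, $p/b>\frac12$. It follows that $p\leq b$ and $q(1-q)\leq p(b-p)/b^2$. Now \eqref{eq:hodge} and \eqref{eq:key} give $p(w-p)\gamma\leq p(b-p)\gamma$, so $w\leq b$; a contradiction.

Thus $p=w$, that is, $Z\cdot\Gamma=0$. By \eqref{eq:MQ}, $q=0$ and $M\cdot Q=0$, so $Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) follows from Lemma \ref{lem:ample} and Proposition \ref{prop:normalform}.

Let $n\geq 4$. Since $\nu$ is a homeomorphism, the Lefschetz theorem gives $H^2(X,\Q)=H^2(Y,\Q)=\Q H$. The restriction of $N$ to $\Gamma$ is trivial, so $N\equiv 0$. Now (b) follows from Propositions \ref{prop:extend} and \ref{prop:algebraize}.

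Let $n=3$ and $k=\deg\Gamma$. Since $N\cdot\Gamma=0$, we have $N^2=dH\cdot N=d(d^2-abk)$. By the Hodge index theorem $abk\geq d^2$, with equality only if $N\equiv 0$. In that case $Y$ is of torus type by the same two propositions. Conversely, for a surface of torus type $k=abe^2$. This proves (c).
\end{proof}

\subsection{Surfaces of geometric genus zero}

In this subsection $n=3$. We first consider surfaces which are not of torus type. By Theorem \ref{thm:main} we have $a=2$, $b$ is odd, $d\geq 3$ and
\begin{equation}\label{eq:excess}
2bk>d^2,\qquad\text{where } k=\deg\Gamma.
\end{equation}
Let $\pi$ be the genus of $\Gamma$. Corollary \ref{cor:trivial} and Lemma \ref{lem:ample} give
\begin{equation}\label{eq:genus}
\Gamma^2=\frac{dk}{2b},\qquad \frac{2\pi-2}{k}=\frac d2+\frac db-4.
\end{equation}
For $G=(d-1)H-b\Gamma$ we compute
\begin{equation}\label{eq:G}
G\cdot H=d(d-1)-bk,\quad G\cdot\Gamma=\tfrac12k(d-2),\quad G^2=d(d-1)^2-\tfrac12bk(3d-4).
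\end{equation}
By the Lefschetz theorem $b_1(X)=0$. Summing $\chi(L^{-j})$ over $j=1,3,\ldots,b-2$ we infer from Corollary \ref{cor:basic}(c) that
\begin{equation}\label{eq:pg}
p_g(X)=\binom{d-1}{3}-\frac{(b-1)k\bigl((2b+1)d-8b\bigr)}{8b}.
\end{equation}
Note that $Y$ is not a cone, because it has only double points and $d\geq 3$.

\begin{lem}\label{lem:b>=5}
If $Y$ is not of torus type and $b\geq 5$ then $3bk\leq 2d(d-1)$ and $d>2b$.
\end{lem}

\begin{proof}
Since $b\neq 3$, $Y$ is not a tangent surface. By Lemma \ref{lem:tools}(d) the Hessian of $F$ cuts out a divisor in $|4(d-2)H|$ on $X$. Write an affine equation of $Y$ locally as $\Phi=y^2-x^b$. Along $X$ we have $d\Phi=t^b\theta$, where $\theta=2dy-bt^{b-2}dx$. On $Y$ the Hessian is a constant multiple of the bordered Hessian of $\Phi$. So up to a unit it equals $t^{2b}$ times the determinant of the restriction to $\ker\theta$ of the quadratic form
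$$D^2\Phi=2\,dy^2-b(b-1)x^{b-2}dx^2+2y\,D^2y-bx^{b-1}D^2x,$$
where $D^2$ is taken in affine coordinates. Since $2b-4\geq b$, this restriction is divisible by $t^b$. Hence $4(d-2)H-4b\Gamma=4(G-H)$ is effective. Thus $G\cdot(G-H)\geq 0$, which by \eqref{eq:G} is the first inequality.

Suppose that $d\leq 2b$. Let $j$ be the least degree of a surface containing $\Gamma$. The polars of $Y$ contain $\Gamma$, so $j<d$ and $jH-2\Gamma$ is effective. Intersecting with $G$ we get
\begin{equation}\label{eq:j}
k(jb+d-2)\leq jd(d-1).
\end{equation}

Consider the case $j=1$. Then $2\pi-2=k(k-3)$, so $k=\frac d2+\frac db-1$ by \eqref{eq:genus}. Now \eqref{eq:excess} reads as $(d-2)(b-d)>0$, while \eqref{eq:j} reads as $(d-2)(b-d)(\frac12-\frac1b)\leq 0$; a contradiction.

Consider the case $j=2$. Then $k\geq 3$, so $d\geq 6$ by the first inequality. Put $u=2b-d\geq 0$. Castelnuovo's bound $\pi\leq\frac14(k-2)^2$, together with \eqref{eq:genus} and \eqref{eq:j}, gives
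$$d-\frac{2u}{b}\leq k\leq d-\frac{du}{d+2b-2}.$$
If $u=0$ then $k=d$, contrary to \eqref{eq:excess}. If $u>0$ then $(b-2)(d-4)\leq 4$; a contradiction.

Consider the case $j\geq 3$. Then $k\geq 5$, so $d\geq 7$. A smooth curve lying on no quadric satisfies Halphen's bound $\pi\leq \frac16k(k-3)+1$, see \cite{GP}. Hence $k\geq\frac{3d}{2}+\frac{3d}{b}-9$, and the first inequality gives
$$9b(d-6)\leq 2d(2d-11).$$
Since $b\geq d/2$, we get $d\leq 10$. Since $b\geq 5$, we get $(d-10)(4d-27)\geq 0$. Thus $d=10$, and then $b=5$, $k=12$ and $\pi=19$. The bundle $\cO_\Gamma(3)$ has degree $2\pi-2$, so $h^0(\cO_\Gamma(3))\leq 19<20$. Hence $j=3$ and \eqref{eq:j} reads as $276\leq 270$; a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
Since $Y$ is a topological manifold, $\nu$ is bijective. In particular, $Y$ is irreducible. By \cite{Mum}, $X$ is smooth, so $Y$ is equisingular by Lemma \ref{lem:equiv}.

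Suppose that $Y$ is of torus type. Then $f$ and $g$ cut out $a\Gamma$ and $b\Gamma$ on $X$, so $\Gamma\sim eH$. By Corollary \ref{cor:basic}(b), $K_X\sim((a+b-1)e-4)H$. Since $a+b\geq 5$, we get $p_g(X)>0$; a contradiction. Thus $Y$ is not of torus type and $a=2$.

Suppose that $b\geq 5$. By Lemma \ref{lem:b>=5} and \eqref{eq:pg},
$$12b^2p_g(X)\geq (d-1)(d-2b)\bigl((b+1)d-6b\bigr)>0;$$
a contradiction.

We are left with $b=3$. By \eqref{eq:pg},
$$k(7d-24)=2(d-1)(d-2)(d-3),$$
so $d\geq 4$. The inequality $G^2\geq 0$ becomes $(d-4)(d^2-9d+9)\leq 0$, hence $d\leq 7$. For $d=5,6,7$ the number $k$ is not an integer. Therefore $d=4$, $k=3$ and $\pi=0$, so $\Gamma$ is a twisted cubic. We have $G^2=0$, so by Lemma \ref{lem:tools}(d), $Y$ is the tangent surface of a curve. This curve lies in $\Sing Y$, hence it is $\Gamma$.
\end{proof}

\end{document}
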